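\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{fact}[equation]{Fact}
\theoremstyle{definition}
\newtheorem{para}[equation]{}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}
\newtheorem{example}[equation]{Example}
\numberwithin{equation}{section}
\renewcommand{\theenumi}{\roman{enumi}}

\newcommand\CC{\mathbb C}
\newcommand\PP{\mathbb P}
\newcommand\QQ{\mathbb Q}
\newcommand\ZZ{\mathbb Z}
\newcommand\calF{\mathcal F}
\newcommand\calI{\mathcal I}
\newcommand\calJ{\mathcal J}
\newcommand\calL{\mathcal L}
\newcommand\calY{\mathcal Y}
\newcommand\hh{\mathcal H}
\newcommand\oo{\mathcal O}
\newcommand\rH{\mathrm H}
\newcommand\half{\lfloor k/2\rfloor}
\DeclareMathOperator{\codim}{codim}
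\DeclareMathOperator{\Hilb}{Hilb}
\DeclareMathOperator{\Hodge}{Hodge}
\DeclareMathOperator*{\colim}{colim}

\begin{document}
\title[Singular loci of normal functions]{The singular locus of the normal
function of a Hodge class}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Brosnan, Fang, Nie and Pearlstein proved that the Hodge conjecture for all
varieties is equivalent to the existence of singularities for the normal
functions of all primitive Hodge classes. We compute the size of the singular
locus and obtain an equivalence for one class on one variety. The codimension
of the singular locus in $|\calL^k|$, if finite, is eventually a polynomial in
$k$. Its leading term gives the least dimension and degree of a subvariety on
which the class is non-zero. A primitive middle dimensional Hodge class on a
$2n$-fold pairs non-trivially with an algebraic cycle if and only if this
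codimension is less than $\binom{\half+n+2}{n+2}$ for a single $k$. For
$n\geq3$, relaxing the bound to $O(k^{n+2})$ is equivalent to the Hodge
conjecture in codimension two. We also obtain criteria for the Hodge and
generalized Hodge conjectures on any given variety.
\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a smooth projective complex variety of dimension $2n\geq 2$ with a
very ample line bundle $\calL$, and let $\zeta\in\rH^{2n}(X,\QQ)$ be a non-zero
Hodge class such that $c_1(\calL)\cup\zeta=0$. Over the set
$S_k\subset|\calL^k|$ of smooth divisors $D$, the groups $\rH^{2n-1}(D,\ZZ(n))$
form a variation of Hodge structure $\hh$ of weight $-1$. Lifting a suitable
multiple of $\zeta$ to Deligne cohomology and restricting it to each $D$ gives
an admissible normal function $\nu$ on $S_k$. The \emph{singularity} of $\nu$
at $p\in|\calL^k|$ is the image
$$
\sigma_p(\nu)\in\colim_{p\in U}\rH^1(U\cap S_k,\hh_{\QQ})
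$$
of its cohomology class, where $U$ runs over the analytic neighborhoods of $p$.
The \emph{singular locus} is the set of $p$ with $\sigma_p(\nu)\neq0$. For
$k\geq3$ it coincides with the Zariski closed set
\begin{equation}\label{e.Sigma}
\Sigma_k(\zeta):=\{D\in|\calL^k| : \zeta_{|D}\neq 0\}
\end{equation}
(see \S\ref{s.Restriction}). We write $c_k(\zeta)$ for the codimension of
$\Sigma_k(\zeta)$ in $|\calL^k|$, with $c_k(\zeta)=\infty$ if this set is
empty.

Following ideas of Green and Griffiths~\cite{GG}, Brosnan, Fang, Nie and
Pearlstein proved the next statement \cite[Theorem 1.3]{BFNP}.

\begin{theorem}[Brosnan--Fang--Nie--Pearlstein]\label{t.BFNP}
The Hodge conjecture is true for all smooth projective varieties if and only
if, for all $(X,\calL,\zeta)$ as above, the singular locus is non-empty for
some $k$.
\end{theorem}

Both sides of this equivalence concern all varieties at once. For a given
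$\zeta$, the proof turns a singularity at $D$ into an algebraic cycle by
applying the Hodge conjecture to a resolution of $D$. Our main result replaces
that assumption by a numerical condition on the singular locus, and the
condition is necessary as well as sufficient.

\begin{theorem}\label{t.Main}
For each triple $(X,\calL,\zeta)$ as above, the following are equivalent.
\begin{enumerate}
\item There is an $n$-dimensional subvariety $Z\subset X$ with
$\int_Z\zeta\neq0$.
\item For $k\gg0$, $c_k(\zeta)$ is a polynomial in $k$ of degree $n$.
\item For at least one $k\geq3$,
$$
c_k(\zeta)<\binom{\half+n+2}{n+2}.
$$
\end{enumerate}
When they hold, the polynomial in \textup{(ii)} has leading term
$\delta k^n/n!$, where $\delta$ is the least degree of a subvariety as in
\textup{(i)}.
\end{theorem}

Nothing is assumed about the divisors in $\Sigma_k(\zeta)$, which may have
arbitrary singularities and need not be reduced. The only non-trivial case of
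the Hodge conjecture used in the proof is the Lefschetz $(1,1)$-theorem.

We deduce Theorem~\ref{t.Main} from a computation of $c_k(\zeta)$ which does
not require $\zeta$ to be a Hodge class. Let $X$ now have any dimension
$N\geq1$, and call $\zeta\in\rH^j(X,\QQ)$ \emph{primitive} if
$c_1(\calL)\cup\zeta=0$. Define $\Sigma_k(\zeta)$ and $c_k(\zeta)$ for all
$k\geq1$ by~\eqref{e.Sigma}. If $\zeta\neq0$, let $m(\zeta)$ be the least
dimension of a subvariety $Z\subset X$ with $\zeta_{|Z}\neq0$, and let
$\delta(\zeta)$ be the least degree of such a subvariety of dimension
$m(\zeta)$. If $m(\zeta)=N$, then every $\Sigma_k(\zeta)$ is empty. We write
$h_Z(a)$ for the rank of the restriction map
$\rH^0(X,\calL^a)\to\rH^0(Z,\calL^a)$.

\begin{theorem}\label{t.Codim}
Let $\zeta$ be a non-zero primitive class with $m:=m(\zeta)<N$.
\begin{enumerate}
\item For every $k\geq1$ and every irreducible component $W$ of
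$\Sigma_k(\zeta)$, a general divisor $D\in W$ contains a subvariety $Z$ such
that $\zeta_{|Z}\neq0$ and
$$
h_Z(\half)\leq\codim W\leq h_Z(k).
$$
In particular, $c_k(\zeta)\geq\binom{\half+m}{m}$.
\item For $k\gg0$, $c_k(\zeta)$ is a polynomial in $k$ with leading term
$\delta(\zeta)k^m/m!$.
\end{enumerate}
\end{theorem}

This gives criteria in which only the given variety appears.

\begin{corollary}\label{c.OneVariety}
Let $X$ be a smooth projective variety of dimension $N$ with a very ample line
bundle $\calL$.
\begin{enumerate}
\item The Hodge conjecture holds for $X$ if and only if, for every $r<N$ and
every non-zero primitive Hodge class $\zeta$ of degree $2r$, there is a $k$
with $c_k(\zeta)<\binom{\half+r+2}{r+2}$.
\item The generalized Hodge conjecture holds for $X$ if and only if, for every
$r<N$ and every non-zero primitive class $\zeta$ lying in a Hodge substructure
all of whose types $(a,b)$ satisfy $a,b\leq r$, there is a $k$ with
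$c_k(\zeta)<\binom{\half+r+1}{r+1}$.
\end{enumerate}
\end{corollary}

We do not prove that singularities always exist, which would be the Hodge
conjecture. Nor do we prove that (iii) of Theorem~\ref{t.Main} can be weakened
to $\Sigma_k(\zeta)\neq\emptyset$. The next theorem says exactly what each
weakening of the order of growth amounts to.

\begin{theorem}\label{t.Sharp}
Fix integers $n>p\geq1$. The following are equivalent.
\begin{enumerate}
\item For every $(X,\calL)$ of dimension $2n$, every non-zero primitive Hodge
class $\zeta\in\rH^{2n}(X,\QQ)$ with $c_k(\zeta)=O(k^{n+p})$ pairs
non-trivially with an algebraic cycle.
\item The Hodge conjecture holds in codimension at most $p$ on all smooth
projective varieties.
\end{enumerate}
\end{theorem}

For $p=n-1$, the growth condition says only that some singular locus is
non-empty, and (ii)$\Rightarrow$(i) is the inductive step in
Theorem~\ref{t.BFNP}. For $p=2$, we see that in no dimension $2n\geq6$ can
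Theorem~\ref{t.Main}~(iii) be relaxed to $c_k(\zeta)=O(k^{n+2})$ without
proving the Hodge conjecture in codimension two.

Theorem~\ref{t.BFNP} was preceded by Thomas's reformulation of the Hodge
conjecture in terms of nodal divisors~\cite{Thomas}. De Cataldo and Migliorini
obtained a version of it independently~\cite{dCM}, Saito expressed it through
relations among vanishing cycles~\cite{Saito}, and Kerr and Pearlstein extended
it to the generalized Hodge conjecture~\cite{KP}. In these works the cycles are
produced by induction over all varieties. The only general lower bound for the
codimension of the singular locus that we know in the literature is
two~\cite[Remark 3.4]{dCM}. In the opposite direction, Green and Griffiths
start from a smooth cycle and study how it is reflected in the nodes of the
divisors containing it~\cite{GG,GG2}.

The closest precedent for our method is Otwinowska's theorem~\cite{Ot} that
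Hodge loci of small codimension, for smooth hypersurfaces of large degree, come
from subvarieties of small degree. From that work we take the idea of looking
for the cycle in the base locus of the low degree part of an ideal attached to
a tangent space. Kloosterman uses related arguments for nodal hypersurfaces
with defect in projective space~\cite{Klo}. Both authors rely on the
description of cohomology by rational forms and on Gorenstein duality. We argue
topologically instead, which is what allows arbitrary singularities and every
value of $m(\zeta)$.

Two steps of the proof give more than is stated above. Theorem~\ref{t.Local}
shows that, for any divisor $D\in|\calL^k|$, the restriction $\zeta_{|D}$ is
detected on an explicit subset of $D$ cut out by equations of degree $\half$.
Theorem~\ref{t.Components} identifies all components of $\Sigma_k(\zeta)$ of
codimension at most $Ck^m$, once $k$ exceeds a bound depending only on $C$ and
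$\dim X$.

Section~\ref{s.Restriction} collects standard facts on restrictions of
cohomology classes, and \S\ref{s.Linear} determines the linear systems
contained in $\Sigma_k(\zeta)$. In \S\ref{s.Jacobian} we construct a large
linear system of this kind through a general point of each component, and prove
Theorem~\ref{t.Codim}~(i). Part (ii) is proved in \S\ref{s.Components}, and the
statements on the Hodge conjecture in \S\ref{s.HC}. Finally, \S\ref{s.Isolated}
returns to the setting of Thomas and of Green and Griffiths. For divisors with
isolated singularities, the exponent $n+2$ improves to $n+3$.

\subsection*{Notation}
Varieties are integral and defined over $\CC$, and subvarieties are closed.
Singular cohomology has rational coefficients unless we say otherwise, and Tate
twists are omitted. From now on $X$ is a smooth projective variety of dimension
$N\geq1$, $\calL$ is very ample, and degrees are taken with respect to $\calL$.
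We set
$$
\lambda=c_1(\calL),\qquad R_a=\rH^0(X,\calL^a),\qquad e=\half,
$$
and write $V(f)$ for the zero set of a section $f$. By hard Lefschetz, a
non-zero class which is primitive in our sense has degree at least $N$; in
particular $m(\zeta)\geq1$. Numbered statements of \cite{BFNP}, \cite{dCM},
\cite{DS} and \cite{Saito} are quoted from the arXiv preprints.

\section{Restriction to closed subsets}\label{s.Restriction}

We will repeatedly use the following result of Deligne
\cite[Proposition 8.2.7]{HodgeIII}.

\begin{fact}\label{f.Deligne}
Let $Y\subset X$ be Zariski closed, and let $Y'\to Y$ be a surjective morphism
from a finite disjoint union of smooth projective varieties. A class in
$\rH^j(X)$ vanishes on $Y$ if and only if its pullback to $Y'$ vanishes. In
particular, it vanishes on $Y$ if and only if it vanishes on every irreducible
component of $Y$.
\end{fact}

\begin{lemma}\label{l.Closed}
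Let $T$ be a scheme of finite type over $\CC$, let $\calY\subset X\times T$ be
closed, and let $\zeta\in\rH^j(X)$. Then the set of $t\in T$ with
$\zeta_{|\calY_t}\neq0$ is Zariski closed. In particular, $\Sigma_k(\zeta)$ is
Zariski closed.
\end{lemma}
\begin{proof}
Let $q:\calY\to T$ be the projection. By proper base change, the set in
question is the support of the section of $R^jq_*\QQ$ defined by $\zeta$. So it
is closed in the analytic topology. It is also a union of strata, for any
algebraic stratification of $T$ with connected strata along which $R^jq_*\QQ$
is locally constant. A constructible set which is analytically closed is
Zariski closed.
\end{proof}

\begin{fact}\label{f.Sing}
Suppose $N=2n$, $\zeta\in\rH^{2n}(X)$ is a primitive Hodge class and $k\geq3$.
Then the singular locus of the associated normal function on $|\calL^k|$ is
$\Sigma_k(\zeta)$.
\end{fact}
\begin{proof}
By \cite[Corollary 5.15]{BFNP}, the singularity at $D$ is identified with
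$\zeta_{|D}$ whenever the vanishing cycles of a Lefschetz pencil in $|\calL^k|$
are non-zero in rational cohomology. By \cite[Theorem 6]{DS}, they are non-zero
for any tensor product of three very ample line bundles.
\end{proof}

\begin{lemma}\label{l.Hilb}
Let $Z\subset X$ be a subvariety of dimension $r$ and let $a\geq0$. Then
$$
h_Z(a)\geq\sum_{i=0}^{\min(a,\,\deg Z-1)}\binom{a-i+r}{r}.
$$
Thus $h_Z(a)\geq\binom{a+r}{r}$, and $h_Z(a)\geq\binom{a+r+1}{r+1}$ if
$\deg Z>a$.
\end{lemma}
\begin{proof}
Choose general $x_0,\dots,x_r,y\in R_1$. The $x_l$ define a finite map
$Z\to\PP^r$ of degree $\deg Z$, and $y/x_0$ generates the corresponding
extension of function fields. So the monomials $y^ix^\alpha$ of degree $a$ with
$i<\deg Z$ are linearly independent on $Z$.
\end{proof}

\section{Linear systems}\label{s.Linear}

A linear system lies in $\Sigma_k(\zeta)$ if $\zeta$ is non-zero on its base
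locus. For primitive classes the converse holds. The proof adapts the familiar
argument relating hard Lefschetz to the non-degeneracy of the intersection form
on invariant cycles.

\begin{proposition}\label{p.Linear}
Let $\Lambda\subset R_k$ be a non-zero subspace with base locus $B$, and let
$\zeta$ be a primitive class with $\zeta_{|B}=0$. Then $\zeta_{|V(g)}=0$ for
general $g\in\Lambda$.
\end{proposition}
\begin{proof}
If $\dim\Lambda=1$, then $V(g)=B$. So assume $\dim\Lambda\geq2$, and let
$\mu:Y\to X$ be a log resolution of the base ideal. The divisor of $\mu^*g$ is
$\sum a_iE_i+F_g$, where the $E_i$ are smooth divisors mapping into $B$ and
$F_g$ moves in a linear system without base points. Set $\eta=\mu^*\zeta$.
Since $\eta$ vanishes on $E_i$, we have $\eta\cup[E_i]=0$. Therefore
\begin{equation}\label{e.Cup}
\eta\cup[F_g]=k\,\mu^*(\zeta\cup\lambda)=0.
\end{equation}

Let $|\Lambda|$ be the projective space of lines in $\Lambda$, and let
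$\calF\subset Y\times|\Lambda|$ be the total space of the $F_g$. It is a
projective bundle over $Y$. So it is smooth and projective, and its cohomology
is generated by $\rH^*(Y)$ and the hyperplane class of $|\Lambda|$. The map
$\calF\to|\Lambda|$ is smooth over a dense Zariski open set; let $F=F_g$ be a
fiber over that set. By the global invariant cycle theorem
\cite[Th\'eor\`eme 4.1.1]{HodgeII}, the space $M\subset\rH^*(F)$ of monodromy
invariants is the image of $\rH^*(\calF)$, and hence the image of $\rH^*(Y)$.

The monodromy representation is semisimple \cite[Th\'eor\`eme 4.2.6]{HodgeII}
and preserves the Poincar\'e pairing on $\rH^*(F)$. (If $F$ is disconnected, we
sum over its components.) Every non-trivial irreducible summand is orthogonal
to $M$, so the pairing is non-degenerate on $M$. Now $\eta_{|F}$ lies in $M$,
and \eqref{e.Cup} gives
$$
\int_F\eta\cup\alpha=\int_Y\eta\cup\alpha\cup[F]=0
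\qquad\text{for all }\alpha\in\rH^*(Y).
$$
Hence $\eta_{|F}=0$. The disjoint union of $F$ and the $E_i$ maps onto $V(g)$,
and Fact~\ref{f.Deligne} finishes the proof.
\end{proof}

\section{The Jacobian ideal}\label{s.Jacobian}

\begin{para}\label{p.Jac}
Let $0\neq f\in R_k$. In local coordinates and a local trivialization of
$\calL$, the functions
$f,\partial f/\partial x_1,\dots,\partial f/\partial x_N$ generate an ideal
sheaf $J_f\subset\oo_X$ which is independent of these choices. Let
$\overline{J}_f$ be its integral closure, and set
$$
I_a(f):=\rH^0(X,\overline{J}_f\otimes\calL^a)\subset R_a.
$$
We write $B(f)\subset X$ for the common zero set of the sections in $I_e(f)$,
where $e=\half$. Thus $B(f)=X$ if $I_e(f)=0$.

We need two standard properties of the integral closure $\overline{J}$ of a
non-zero ideal $J=(g_1,\dots,g_s)$ on a smooth variety
\cite[\S9.6.A]{Laz}. First, every $u\in\overline J$ locally satisfies an
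inequality $|u|\leq C\sum|g_i|$. Second, if $\mu$ is a log resolution on which
$J$ becomes $\oo(-G)$, then $\overline J=\mu_*\oo(-G)$.
\end{para}

The aim of this section is to prove the following theorem and to bound the size
of $B(f)$.

\begin{theorem}[Localization]\label{t.Local}
Let $\zeta$ be a primitive class and let $0\neq f\in R_k$. Then $\zeta$ is
non-zero on $V(f)$ if and only if it is non-zero on $V(f)\cap B(f)$.
\end{theorem}

Let $\Lambda_f\subset R_k$ be the span of the products $uu'w$ with
$u,u'\in I_e(f)$ and $w\in R_{k-2e}$. Its base locus is $B(f)$. The first lemma
is a global form of the principle that a perturbation in the square of the
Jacobian ideal does not change a singularity, which goes back to
Tougeron~\cite{Tou}. The vector field is modeled on that of Kuo~\cite{Kuo}.

\begin{lemma}\label{l.Flow}
Let $g\in\Lambda_f$. There are $\epsilon>0$ and a homotopy $\phi_t:X\to X$,
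$0\leq t\leq\epsilon$, such that $\phi_0$ is the identity and
$\phi_t(V(f))\subset V(f+tg)$.
\end{lemma}
\begin{proof}
Fix Hermitian metrics on $X$ and $\calL$, and let $\nabla$ be the Chern
connection on the powers of $\calL$. A holomorphic section $s\in R_k$ defines a
complex linear map of $C^\infty$ bundles
$$
A(s):TX\oplus\CC\to\calL^k,\qquad (v,a)\mapsto\nabla_vs+as.
$$
Set $\rho=|A(f)|$. This is a Lipschitz function on $X$, smooth on
$U=\{\rho>0\}$, and locally comparable to
$|f|+\sum|\partial f/\partial x_l|$. Since $X$ is compact, every $u\in I_e(f)$
is bounded by a constant multiple of $\rho$. Together with the Leibniz rule,
this gives a constant $C$ such that
$$
|g|\leq C\rho^2,\qquad |A(g)|\leq C\rho.
$$
Put $f_t=f+tg$ and $\epsilon=1/(2C)$. Then $|A(f_t)|\geq\rho/2$ for
$0\leq t\leq\epsilon$.

On $U$, let $(v_t,a_t)=-A(f_t)^*g/|A(f_t)|^2$, where $*$ denotes the adjoint.
This is smooth on $U\times[0,\epsilon]$ and satisfies
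\begin{equation}\label{e.Field}
g+\nabla_{v_t}f_t=-a_tf_t,\qquad |v_t|\leq |g|/|A(f_t)|\leq2C\rho.
\end{equation}
Let $x(t)$ be an integral curve of $v_t$. Since $\rho$ is Lipschitz, the
derivative of $\log\rho(x(t))$ is bounded by a constant independent of the
curve. So $x(t)$ stays in a compact subset of $U$ and is defined on all of
$[0,\epsilon]$. Moreover, its length is at most $C'\rho(x(0))$ for a uniform
constant $C'$. It follows that the flow $\phi_t$ of $v_t$, extended by the
identity on $X\setminus U$, is continuous on $X\times[0,\epsilon]$.

By \eqref{e.Field}, the section $s(t)=f_t(x(t))$ along an integral curve
satisfies the linear equation $\nabla s/dt=-a_ts$. Hence $s(0)=0$ implies
$s(t)=0$. On $X\setminus U$ both $f$ and $g$ vanish. So
$\phi_t(V(f))\subset V(f_t)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t.Local}]
One implication is trivial. Suppose that $\zeta_{|V(f)}\neq0$. The set
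$\widehat\Sigma$ of $s\in R_k$ with $\zeta_{|V(s)}\neq0$ is a Zariski closed
cone by Lemma~\ref{l.Closed}. For $g\in\Lambda_f$ and $0\leq t\leq\epsilon$,
Lemma~\ref{l.Flow} gives
$$
\zeta_{|V(f)}=\phi_t^*(\zeta_{|V(f+tg)}).
$$
So $\widehat\Sigma$ contains infinitely many points of $f+\CC g$ if $g\neq0$,
and therefore the whole line. Thus $\widehat\Sigma$ contains $f+\Lambda_f$.
Being a closed cone, it contains the subspace $\CC f+\Lambda_f$. The base locus
of this subspace is $V(f)\cap B(f)$, and $\zeta$ is non-zero there by
Proposition~\ref{p.Linear}.
\end{proof}

\begin{example}
One cannot round $k/2$ up in the definition of $B(f)$. Take
$X=\PP^1\times\PP^1$, $\calL=\oo(1,1)$ and $k=2a-1$, and let $\zeta$ be the
difference of the two rulings. Let $f=f_1f_2$, with $f_1$ and $f_2$ general of
bidegrees $(a,a-1)$ and $(a-1,a)$. Then $\zeta_{|V(f)}\neq0$. But
$J_f=(f_1,f_2)$, so the common zero set of $I_a(f)$ is finite.
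\end{example}

To bound $B(f)$ we use Teissier's idealistic Bertini theorem~\cite{Tei}. We
include a proof of the form that we need.

\begin{lemma}\label{l.Tangent}
Let $W\subset|\calL^k|$ be a subvariety and let $\widehat W\subset R_k$ be the
cone over it. For general $f\in\widehat W$, the tangent space $T_f\widehat W$
is contained in $I_k(f)$, and
$$
\dim R_e/I_e(f)\leq\codim W.
$$
\end{lemma}
\begin{proof}
Let $T\subset\widehat W\setminus\{0\}$ be a smooth dense affine open subset.
On $X\times T$ consider the section $\Phi(x,f)=f(x)$ of the pullback of
$\calL^k$. Let $\calJ$ be the ideal generated by $\Phi$ and the
$\partial\Phi/\partial x_l$, computed in local coordinates and trivializations
on $X$. Its restriction to $X\times\{f\}$ generates $J_f$. Choose a log
resolution $\mu:Y\to X\times T$ with $\calJ\oo_Y=\oo_Y(-\sum a_iG_i)$. After
shrinking $T$, we may assume that each $G_i$ is smooth over $T$.

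Let $\tau$ be a regular vector field on $T$. Near any point of $G_i$, it lifts
to a holomorphic vector field $\xi$ on $Y$ which is tangent to $G_i$. The chain
rule gives
$$
\mu^*(\tau\Phi)=\xi(\mu^*\Phi)
-\sum_l\xi(\mu^*x_l)\,\mu^*\frac{\partial\Phi}{\partial x_l}.
$$
Since $\xi$ preserves the powers of the ideal of $G_i$, every term on the right
vanishes to order at least $a_i$ along $G_i$. So $\tau\Phi$ is integral over
$\calJ$. An equation of integral dependence restricts to one on $X\times\{f\}$,
where $\tau\Phi$ is the tangent vector $\tau_f\in R_k$. Hence
$\tau_f\in I_k(f)$. As $T$ is affine, every tangent vector at $f$ is of this
form.

It follows that $\dim R_k/I_k(f)\leq\codim W$. Choose $s\in R_1$ which vanishes
at no associated point of $\oo_X/\overline J_f$. Multiplication by $s^{k-e}$
embeds $R_e/I_e(f)$ in $R_k/I_k(f)$, and the inequality follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t.Codim} \textup{(i)}]
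Let $f$ be an equation of a general $D\in W$. By Theorem~\ref{t.Local} and
Fact~\ref{f.Deligne}, $\zeta$ is non-zero on some irreducible component $Z$ of
$V(f)\cap B(f)$. The sections in $I_e(f)$ vanish on $Z$, so
Lemma~\ref{l.Tangent} gives
$$
h_Z(e)\leq\dim R_e/I_e(f)\leq\codim W.
$$
The divisors containing $Z$ form a linear subspace of $|\calL^k|$ of
codimension $h_Z(k)$, which lies in $\Sigma_k(\zeta)$ and passes through $D$.
Since $D$ is general, $W$ is the only component of $\Sigma_k(\zeta)$ through
$D$. So $W$ contains this subspace, and $\codim W\leq h_Z(k)$. The last
assertion follows from Lemma~\ref{l.Hilb}, because $\dim Z\geq m$.
\end{proof}

\section{Components of small codimension}\label{s.Components}

Throughout this section $\zeta$ is a non-zero primitive class with
$m=m(\zeta)<N$.

\begin{para}\label{p.Families}
Let $\Hilb_d(\zeta)$ be the set of $m$-dimensional subvarieties $Z\subset X$ of
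degree at most $d$ with $\zeta_{|Z}\neq0$. In the embedding given by $\calL$,
such a $Z$ spans a linear space of dimension less than $m+d$. The subvarieties
of $\PP^{m+d}$ of degree at most $d$ form a bounded family \cite[\S2]{Gro}. So
the Hilbert polynomial of $Z$ lies in a finite set depending only on $N$ and
$d$, and it agrees with $h_Z(k)$ once $k$ is large in terms of $N$ and $d$.
Integrality of the fibers is an open condition in flat projective families.
By Lemma~\ref{l.Closed}, $\Hilb_d(\zeta)$ is therefore a locally closed subset
of finite type in the Hilbert scheme of $X$.

Let $T$ be an irreducible component of $\Hilb_d(\zeta)$, with its reduced
structure, and let $\chi_T$ be the Hilbert polynomial of its members. Push
forward along a finite linear projection $X\to\PP^N$ is a finite-to-one map
from $T$ to a Chow variety of $m$-cycles of degree at most $d$ in $\PP^N$.
Hence $\dim T$ is also bounded in terms of $N$ and $d$.

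For $k$ large in terms of $N$ and $d$, the pairs $(Z,D)\in T\times|\calL^k|$
with $Z\subset D$ form a projective bundle $\calI_T$ over $T$. Let $W_k(T)$ be
the closure of its image in $|\calL^k|$. It is an irreducible subset of
$\Sigma_k(\zeta)$.
\end{para}

\begin{lemma}\label{l.Birational}
If $k$ is large in terms of $N$ and $d$, then $\calI_T\to W_k(T)$ is
birational, and $\codim W_k(T)=\chi_T(k)-\dim T$.
\end{lemma}
\begin{proof}
Fix $Z\in T$, and let $Z'\in T$ be different from $Z$. As a set, $Z$ is an
intersection of cones of degree at most $d$. So some $s\in R_d$ vanishes on $Z$
but not on $Z'$. Restricting $sR_{k-d}$ to $Z'$ and using Lemma~\ref{l.Hilb},
we see that $Z'$ imposes at least $\binom{k-d+m}{m}$ conditions on the divisors
containing $Z$. Since $m\geq1$, this exceeds $\dim T$ for large $k$. Hence a
general divisor containing $Z$ contains no other member of $T$. Both assertions
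follow.
\end{proof}

\begin{theorem}\label{t.Components}
Let $C>0$ and let $d$ be the least integer greater than $2^NN!\,C$. There is a
$k_0$, depending only on $N$ and $C$, with the following property. For
$k\geq k_0$, every irreducible component of $\Sigma_k(\zeta)$ of codimension at
most $Ck^m$ equals $W_k(T)$ for some irreducible component $T$ of
$\Hilb_d(\zeta)$.
\end{theorem}
\begin{proof}
Let $W$ be such a component. By Theorem~\ref{t.Codim}~(i), a general $D\in W$
contains a subvariety $Z$ with $\zeta_{|Z}\neq0$ and $h_Z(e)\leq Ck^m$. We may
assume $e\geq d$. If $\dim Z>m$, Lemma~\ref{l.Hilb} gives
$h_Z(e)\geq\binom{e+m+1}{m+1}$. If $\dim Z=m$ and $\deg Z>d$, it gives
$h_Z(e)\geq d\binom{e-d+m}{m}$. Since $d/(2^mm!)>C$, both lower bounds exceed
$Ck^m$ once $k$ is large in terms of $N$ and $C$. For such $k$ we have
$Z\in\Hilb_d(\zeta)$. So $W$ lies in the union of the finitely many $W_k(T)$,
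and hence in one of them. As $W_k(T)$ is an irreducible subset of
$\Sigma_k(\zeta)$, the two are equal.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t.Codim} \textup{(ii)}]
Choose $Z$ of dimension $m$ and degree $\delta=\delta(\zeta)$ with
$\zeta_{|Z}\neq0$. For large $k$ we have
$c_k(\zeta)\leq h_Z(k)\leq(\delta+1)k^m$. Apply Theorem~\ref{t.Components} with
$C=\delta+1$, so that $d>\delta$. With Lemma~\ref{l.Birational}, it gives
\begin{equation}\label{e.Formula}
c_k(\zeta)=\min_T\bigl(\chi_T(k)-\dim T\bigr)\qquad\text{for }k\gg0,
\end{equation}
where $T$ runs over the irreducible components of $\Hilb_d(\zeta)$. The minimum
of finitely many polynomials is eventually equal to one of them. The polynomial
belonging to $T$ has leading term $d_Tk^m/m!$, where $d_T$ is the degree of the
members of $T$, and the least value of $d_T$ is $\delta$.
\end{proof}

The lower bound in Theorem~\ref{t.Codim}~(i) loses a factor $2^m$. This loss
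disappears beyond a degree which depends only on the dimension.

\begin{corollary}\label{c.Uniform}
If $k$ is large in terms of $N$ alone, then
$$
c_k(\zeta)\geq\binom{k+m}{m}-(m+1)(N-m).
$$
\end{corollary}
\begin{proof}
We may assume that $c_k(\zeta)\leq\binom{k+m}{m}\leq2^Nk^m$. Apply
Theorem~\ref{t.Components} with $C=2^N$. Then $c_k(\zeta)=\chi_T(k)-\dim T$ for
some $T$, and by \ref{p.Families} the polynomial $\chi_T-\dim T$ lies in a
finite set depending only on $N$. Those coming from subvarieties of degree at
least two eventually exceed $\binom{k+m}{m}$. So for large $k$ the members of
$T$ are linear spaces. Then $\chi_T(k)=\binom{k+m}{m}$, and $T$ has a
finite-to-one map to the Grassmannian of $m$-planes in $\PP^N$, which has
dimension $(m+1)(N-m)$.
\end{proof}

\begin{example}\label{x.Quadric}
Let $Q$ be a smooth quadric of dimension $2s\geq2$, and let $\Pi,\Pi'$ be
$s$-planes from its two families. The class $\theta=[\Pi]-[\Pi']$ is primitive,
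and its integral over any $s$-plane is $\pm1$. Each family has dimension
$\binom{s+1}{2}$, so \eqref{e.Formula} gives
$$
c_k(\theta)=\binom{k+s}{s}-\binom{s+1}{2}\qquad\text{for }k\gg0.
$$
Thus Corollary~\ref{c.Uniform} is sharp here up to the additive constant.
\end{example}

\section{The Hodge conjecture}\label{s.HC}

For a smooth projective variety $Y$, write $\Hodge^rY$ for the space of
rational Hodge classes of degree $2r$. By hard Lefschetz and the Hodge--Riemann
relations, the Poincar\'e pairing between $\Hodge^rY$ and $\Hodge^{\dim Y-r}Y$
is perfect. A non-zero $\zeta\in\Hodge^rX$ has $m(\zeta)\geq r$, with equality
exactly when $\zeta$ pairs non-trivially with an algebraic cycle.

The following lemma is the inductive step in \cite{Thomas}, \cite{BFNP} and
\cite{dCM}; Thomas attributes its general form to Totaro.

\begin{lemma}\label{l.Descend}
Suppose that $\zeta\in\Hodge^rX$ is non-zero on a subvariety $Z$ of dimension
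$r+q$, and that the Hodge conjecture holds in codimension $q$ on a resolution
$\widetilde Z$ of $Z$. Then $m(\zeta)=r$. In particular, $m(\zeta)\leq r+1$
implies $m(\zeta)=r$.
\end{lemma}
\begin{proof}
By Fact~\ref{f.Deligne}, the pullback of $\zeta$ to $\widetilde Z$ is a
non-zero Hodge class. It pairs non-trivially with an element of
$\Hodge^q\widetilde Z$, which is the class of an algebraic cycle. Push this
cycle forward to $X$. For $q\leq1$ the hypothesis holds by the Lefschetz
$(1,1)$-theorem.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t.Main}]
Condition (i) says that $m(\zeta)=n$. By Theorem~\ref{t.Codim}~(ii), it implies
(ii) and the formula for the leading term. Clearly (ii) implies (iii). If (iii)
holds, then $\Sigma_k(\zeta)\neq\emptyset$, so $m=m(\zeta)<2n$, and
Theorem~\ref{t.Codim}~(i) gives
$$
\binom{e+m}{m}\leq c_k(\zeta)<\binom{e+n+2}{n+2}.
$$
Hence $m\leq n+1$, and $m=n$ by Lemma~\ref{l.Descend}.
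\end{proof}

\begin{remark}
If $k$ is large in terms of $n$ alone, we can use Corollary~\ref{c.Uniform} in
the last step. For such $k$, the weaker inequality
$c_k(\zeta)\leq k^{n+2}/(n+2)!$ already implies (i).
\end{remark}

\begin{proof}[Proof of Corollary~\ref{c.OneVariety}]
Let $A^j_r$ be the largest Hodge substructure of $\rH^j(X)$ all of whose types
$(a,b)$ satisfy $a,b\leq r$. Let $K^j_r\subset\rH^j(X)$ consist of the classes
vanishing on all subvarieties of dimension at most $r$. Polarizable Hodge
structures are semisimple, so the Poincar\'e pairing is perfect between $A^j_r$
and the largest Hodge substructure $A'\subset\rH^{2N-j}(X)$ all of whose types
satisfy $a,b\geq N-r$. The classes in $\rH^{2N-j}(X)$ supported on closed
subsets of dimension at most $r$ form a subspace $A''\subset A'$, and the
generalized Hodge conjecture asserts that $A''=A'$. By Poincar\'e duality and
Fact~\ref{f.Deligne}, the orthogonal of $A''$ in $\rH^j(X)$ is $K^j_r$. So the
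generalized Hodge conjecture for $X$ says that
\begin{equation}\label{e.GHC}
A^j_r\cap K^j_r=0
\end{equation}
for all $j$ and $r$. The Hodge conjecture for $X$ says the same for all pairs
with $j=2r$.

Clearly $\lambda\cup A^j_r\subset A^{j+2}_{r+1}$. We claim that also
$\lambda\cup K^j_r\subset K^{j+2}_{r+1}$. Let $\zeta\in K^j_r$, and let
$\widetilde Z$ be a resolution of a subvariety $Z$ of dimension at most $r+1$.
The preimage of a general member of $|\calL|$ is a smooth divisor in
$\widetilde Z$, possibly empty, whose image in $X$ has dimension at most $r$.
So $\zeta$ vanishes on this divisor. Hence $\lambda\cup\zeta$ vanishes on
$\widetilde Z$, and therefore on $Z$. This proves the claim.

Multiplying a non-zero element of $A^j_r\cap K^j_r$ by the largest power of
$\lambda$ which does not kill it, we obtain a non-zero primitive element of
another such intersection, with the same value of $j-2r$. So for either
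conjecture it is enough to test \eqref{e.GHC} on primitive classes. We may also
assume $r<N$, since $K^j_r=0$ otherwise. The condition to be tested is then that
$m(\zeta)\leq r$ for every non-zero primitive $\zeta\in A^j_r$.

By Theorem~\ref{t.Codim}, $m(\zeta)\leq r$ if and only if
$c_k(\zeta)<\binom{e+r+1}{r+1}$ for some $k$. This proves (ii). For $j=2r$, the
weaker inequality $c_k(\zeta)<\binom{e+r+2}{r+2}$ gives $m(\zeta)\leq r+1$, and
so $m(\zeta)=r$ by Lemma~\ref{l.Descend}. This proves (i).
\end{proof}

For Theorem~\ref{t.Sharp} we need a classical reduction, proved with Lefschetz
pencils; see \cite[Remarks 2.11]{Saito} or \cite[\S4.2]{dCM}.

\begin{fact}\label{f.Pencil}
Let $Y$ be a smooth projective variety with $\dim Y>2q$. If the Hodge
conjecture holds in codimensions $q$ and $q-1$ on the smooth hyperplane
sections of $Y$, in every projective embedding, then it holds in codimension
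$q$ on $Y$.
\end{fact}

\begin{proof}[Proof of Theorem~\ref{t.Sharp}]
Assume (ii). If $c_k(\zeta)=O(k^{n+p})$, then $m(\zeta)\leq n+p$ by
Theorem~\ref{t.Codim}, and $m(\zeta)=n$ by Lemma~\ref{l.Descend}.

Assume (i). We prove the Hodge conjecture in codimension $q\leq p$ by induction
on $q$, the case $q=0$ being trivial. Varieties of dimension less than $2q$ are
covered by hard Lefschetz and the induction hypothesis. By Fact~\ref{f.Pencil}
and induction on the dimension, it remains to treat a variety $Y$ of dimension
$2q$.

Suppose that $0\neq\beta\in\Hodge^qY$ is orthogonal to all algebraic classes,
and let $\lambda_Y$ be a very ample class. The classes in
$\lambda_Y\cup\Hodge^{q-1}Y$ are algebraic by induction. So the Hodge class
$\lambda_Y\cup\beta$ is orthogonal to $\Hodge^{q-1}Y$, and $\beta$ is
primitive. Take $Q$, $\Pi$ and $\theta$ as in Example~\ref{x.Quadric} with
$s=n-q\geq1$. Then
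$$
\zeta=\beta\times\theta\in\rH^{2n}(Y\times Q)
$$
is a Hodge class on a $2n$-fold, and it is primitive for the product
polarization. By the K\"unneth formula, it is non-zero on $Y\times\Pi$, which
has dimension $n+q<2n$. Hence $c_k(\zeta)=O(k^{n+q})$. By (i), $\zeta$ pairs
non-trivially with an algebraic class $z$ on $Y\times Q$. The projection
formula shows that $\beta$ pairs non-trivially with the algebraic class
$\mathrm{pr}_{Y*}(z\cup\mathrm{pr}_Q^*\theta)$, a contradiction. So the
algebraic classes span $\Hodge^qY$.
\end{proof}

\section{Isolated singularities}\label{s.Isolated}

The singularities of normal functions constructed in \cite{GG} lie over the
nodal divisors of \cite{Thomas}. If we consider only components of the singular
locus which contain a divisor with isolated singularities, we can go one step
past the exponent in Theorem~\ref{t.Main}.

\begin{theorem}\label{t.Isolated}
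The conditions of Theorem~\ref{t.Main} are also equivalent to the following.
\begin{enumerate}
\setcounter{enumi}{3}
\item For at least one $k\geq3$, the singular locus has an irreducible
component $W$ which contains a divisor with only isolated singularities and
satisfies
$$
\codim W<\binom{\half+n+3}{n+3}.
$$
\end{enumerate}
\end{theorem}

\begin{lemma}\label{l.Degree}
Suppose $N=2n$ and $D\in|\calL^k|$ has only isolated singularities. If
$Z\subset D$ is a subvariety of dimension $r>n$, then $k$ divides $\deg Z$.
\end{lemma}
\begin{proof}
Let $X'\in|\calL|$ be general. Then $D'=D\cap X'$ is a smooth ample divisor of
dimension $2n-2$ in the smooth variety $X'$. The class of $Z\cap X'$ lies in
$\rH^{2(2n-1-r)}(D',\ZZ)$, and $2(2n-1-r)<\dim D'$. By the Lefschetz hyperplane
theorem, it is the restriction of an integral class $\alpha$ on $X'$. Therefore
$$
\deg Z=\int_{D'}\alpha\cup\lambda^{r-1}=k\int_{X'}\alpha\cup\lambda^{r},
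$$
which is a multiple of $k$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t.Isolated}]
Assume (iv). Having isolated singularities is an open condition, so it holds
for a general $D\in W$. By Theorem~\ref{t.Codim}~(i), $D$ contains a subvariety
$Z$ with $\zeta_{|Z}\neq0$ and $h_Z(e)<\binom{e+n+3}{n+3}$. Suppose that
$r=\dim Z\geq n+2$. Then $\deg Z\geq k>e$ by Lemma~\ref{l.Degree}, and
Lemma~\ref{l.Hilb} gives
$$
h_Z(e)\geq\binom{e+r+1}{r+1}\geq\binom{e+n+3}{n+3},
$$
a contradiction. So $m(\zeta)\leq n+1$, and Lemma~\ref{l.Descend} gives (i).

For the converse we use the construction of \cite[\S4]{Thomas}. By Kleiman's
smoothing theorem~\cite{Kle}, the algebraic part of $\rH^{2n}(X)$ is spanned by
$\lambda^n$ and the classes of smooth subvarieties. So (i) provides a smooth
$n$-dimensional $Z$ with $\int_Z\zeta\neq0$. Thomas shows that, for $k\gg0$, a
general member of $|\calL^k|$ containing $Z$ has only ordinary double points.
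A component of $\Sigma_k(\zeta)$ containing this linear system has codimension
at most $h_Z(k)=O(k^n)$, and so satisfies (iv) for large $k$.
\end{proof}

\end{document}
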